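\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\fA{{\mathfrak A}}
\def\coi{{C_0^{\infty}}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\supp{{\rm supp\,}}
\def\db#1{\partial_{\bar z_{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The iterated Cauchy formula via primitives]
{The iterated Cauchy formula for non-commuting operators
via primitives of the resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short construction of the Andersson--Sj\"ostrand calculus for
non-commuting operators with real spectra and temperate resolvents.
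Integration by parts turns their iterated Cauchy integral into an integral
over $\R^m$ in which the almost holomorphic extension no longer appears.
For commuting operators we identify the support of the calculus with the
Taylor spectrum, without using the holomorphic functional calculus.
\end{abstract}

\maketitle

\section{Introduction}

Smooth functions of an operator $P$ with real spectrum can be built from
its resolvent, provided that the resolvent grows at most like a power of
$1/|\Im z|$ near the real axis. One way is to let the function act on the
jump of the resolvent across the axis, which is a distribution; this goes
back at least to Tillmann \cite{Ti}. Another is the formula
$$
f(P)=-\frac1\pi\int\partial_{\bar z}F(z)\,(z-P)^{-1}L(dz)
$$
of Dynkin \cite{D} and Helffer--Sj\"ostrand \cite{HS}, see also Davies
\cite{Da}. Here $F$ is an almost holomorphic extension of $f$ and $L(dz)$
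is Lebesgue measure.

Ordered functions of several non-commuting operators can be defined by
approximation with tensor products, as in \cite{NSS}. Andersson and
Sj\"ostrand \cite{AS} gave the direct definition
\begin{multline}\label{cauchy}
f(P_1,\dots,P_m)=\\
\Big(-\frac1\pi\Big)^m\int_{\C^m}\db1\cdots\db m F(z)\,
(z_1-P_1)^{-1}\cdots(z_m-P_m)^{-1}L(dz),
\end{multline}
where $F$ is a \emph{special} extension of $f\in\coi(\R^m)$, that is, one
which is almost holomorphic in each variable separately. Their main result
is that such extensions exist, that \eqref{cauchy} depends only on $f$, and
that it defines an operator-valued distribution which respects tensor
products and the merging of equal adjacent operators. When the $P_j$
commute, this distribution is multiplicative and its support is the joint
spectrum of Taylor \cite{T1}.

In \cite{AS} the extensions are made with the Fourier transform and a
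partition of unity, and continuity in $f$ rests on bounds for them.
Independence of $F$ is a separate limiting argument, based on the flatness
of the difference of two extensions. (The distribution can also be obtained
from nuclearity, \cite[Remark~1]{AS}, but must then still be identified with
\eqref{cauchy}.) The longest proof is that of the statement about the
support. It constructs a second calculus, for partly real-analytic functions
on a torus, and compares it with Taylor's holomorphic calculus \cite{T2} by
means of an approximation lemma. The later paper \cite{ASS} refers back to
\cite{AS} for this result.

Our purpose is to prove all this more simply. We write each resolvent as a
derivative of a function that is continuous up to the real axis from both
sides, with jump $S_j$. Then \eqref{cauchy} becomes
$$
f(P_1,\dots,P_m)=\pm\int_{\R^m}
(\partial_{x_1}\cdots\partial_{x_m})^{N+1}f(x)\,S_1(x_1)\cdots S_m(x_m)\,dx,
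$$
from which independence of $F$, continuity in $f$ and the tensor rule are
read off together. Almost holomorphy plays no part in this: if one integrates
first in $\Re z$, then \eqref{cauchy} holds for \emph{every} smooth extension
with compact support. As for the support, one inclusion follows by applying a
character of a Banach algebra to \eqref{cauchy}, and the other from the fact
that a distribution has locally finite order. Of Taylor's theory we need only
the definition of the spectrum.

The ingredients have classical origins. Taking primitives is a standard way
to obtain boundary values of holomorphic functions, cf.\
\cite[Section~3.1]{H}. The closest precedent we know is the treatment of a
single operator by Georgescu, G\'erard and H\"afner \cite[Section~2]{GGH}.
They apply Taylor's formula to the resolvent, and they reduce
multiplicativity to the identity \eqref{module} below, which is also in
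\cite{ASS}. Characters and approximate eigenvectors are the usual tools for
spectral mapping theorems, see for instance \cite[Section~7]{BGKT}, and the
spectral theory of bounded commuting tuples with a smooth calculus goes back
to Albrecht \cite{Al}. What we add is the observation that these devices
suffice for the calculus of \cite{AS}, with unbounded operators and only
local resolvent estimates.

The paper is arranged as follows. Section~\ref{prelim} contains two
elementary lemmas. The calculus is constructed in Section~\ref{calc}, and its
algebraic rules are derived in Section~\ref{rules}. Section~\ref{comm} treats
commuting operators. In Section~\ref{nonreal} we deduce the composition rule
and the calculus for operators with nonreal spectra. We do not revisit the
examples and the single-operator complements in \cite[Sections 9--12]{AS}.

\section{Primitives and extensions}\label{prelim}

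Let $\B\ne0$ be a complex Banach space. We call a closed operator $P$ on
$\B$ \emph{temperate} if $\sigma(P)\subset\R$ and if for each disc
$D=\{|z|<r\}$, $r>1$, there are a constant $C$ and an integer $N\ge0$ such
that $R(z)=(z-P)^{-1}$ satisfies
\begin{equation}\label{temp}
\|R(z)\|\le C|\Im z|^{-N},\qquad z\in D\setminus\R.
\end{equation}
This is the hypothesis of \cite{AS}, except that the domain of $P$ need not
be dense. We write $z=x+iy$ throughout.

\begin{lma}\label{prim}
If \eqref{temp} holds, then $R=G^{(N+1)}$ for a bounded holomorphic function
$G\colon D\setminus\R\to\L(\B)$ which extends continuously to $D\cap\R$ from
each side.
\end{lma}

\begin{proof}
In the half-disc where $\pm y>0$, let $G$ be the primitive of order $N+1$
whose derivatives of order $\le N$ vanish at $\pm i$. By Taylor's formula,
$$
G(z)=\frac{(z\mp i)^{N+1}}{N!}\int_0^1t^N R\big((1-t)z\pm it\big)\,dt.
$$
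For $z\in D$ with $\pm y\ge0$, the argument of $R$ lies in $D$ at distance at
least $t$ from $\R$. Hence the integrand has norm at most $C$, and the lemma
follows by dominated convergence.
\end{proof}

Thus the jump
$$
S(x)=\frac1{2\pi i}\big(G(x-i0)-G(x+i0)\big)
$$
is bounded and norm continuous on $D\cap\R$, and Green's formula in the two
half-discs gives
\begin{equation}\label{green}
-\frac1\pi\int\partial_{\bar z}\Phi(z)\,G(z)\,L(dz)
=\int\Phi(x)S(x)\,dx,\qquad\Phi\in\coi(D).
\end{equation}

By an \emph{extension} of $f\in\coi(\R^m)$ we mean any $F\in\coi(\C^m)$ equal
to $f$ on $\R^m$. It is \emph{special} if $\db jF=O(|y_j|^\infty)$ for each
$j$, or equivalently, if $\db jF$ vanishes with all its derivatives where
$y_j=0$. Such extensions are provided by Borel's classical series.

\begin{lma}\label{ext}
Every $f\in\coi(\R^m)$ has a special extension supported in any prescribed
complex neighborhood of $\supp f$.
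\end{lma}

\begin{proof}
Fix $\delta>0$ and $\chi\in\coi(]-1,1[)$ equal to $1$ near $0$. For a test
function $h$ of $x_j$ and some other variables, form
$$
H=\sum_{k\ge0}\chi(t_ky_j)\frac{(iy_j)^k}{k!}\,\partial_{x_j}^kh .
$$
For fixed $k\ge1$ the $k$th term has $C^{k-1}$-norm $O(1/t_k)$ as
$t_k\to\infty$, so the series converges in $C^\infty$ for suitable
$t_k\ge1/\delta$. Where $y_j=0$ we have
$\partial_{y_j}^kH=(i\partial_{x_j})^kh$ for all $k$, so
$\db jH=O(|y_j|^\infty)$. If $\db lh$ vanishes with all its derivatives where
$y_l=0$, for another variable $z_l$, then so does $\db lH$, term by term.
Starting from $f$ and doing this for $j=1,\dots,m$, we get a special
extension supported in $\supp f+i[-\delta,\delta]^m$.
\end{proof}

For a special extension, $\db1\cdots\db mF$ is $O(|y_j|^\infty)$ for each
$j$, that is,
\begin{equation}\label{flat}
\db1\cdots\db mF=O\big((\min\nolimits_j|y_j|)^\infty\big).
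\end{equation}
Put $\omega_z(t)=1/(z-t)$. The scalar Cauchy--Green formula, applied in each
variable, reads
\begin{equation}\label{scalar}
f=\Big(-\frac1\pi\Big)^m\int\db1\cdots\db mF(z)\,
\omega_{z_1}\otimes\cdots\otimes\omega_{z_m}\,L(dz).
\end{equation}
By \eqref{flat} the integrand, taken to be $0$ when some $y_j=0$, is a
continuous compactly supported function of $z$ with values in
$C^\infty(\R^m)$. Continuous linear maps on $C^\infty(\R^m)$ may therefore be
moved under this integral sign.

\section{Construction of the calculus}\label{calc}

Let $P=(P_1,\dots,P_m)$ be a tuple of temperate operators, with resolvents
$R_j$. Given a disc $D$, take one $N$ for which \eqref{temp} holds for all
$j$, let $G_j$ and $S_j$ be the corresponding primitives and jumps, and put
$$
Q=\prod_{j=1}^m(-\partial_{x_j})^{N+1}.
$$

\begin{thm}\label{main}
Let $F$ be any extension of $f\in\coi(\R^m)$. The integral \eqref{cauchy},
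taken first in $x$ and then in $y$, converges in $\L(\B)$, and it converges
absolutely on $\C^m$ if $F$ is special. Its value $f(P)$ depends only on $f$.
If $\supp f\subset D^m$, then
\begin{equation}\label{real}
f(P)=\int_{\R^m}Qf(x)\,S_1(x_1)\cdots S_m(x_m)\,dx,
\end{equation}
and hence
\begin{equation}\label{est}
\|f(P)\|\le C_D\sup|Qf|.
\end{equation}
In particular, $f\mapsto f(P)$ is an $\L(\B)$-valued distribution on $\R^m$.
\end{thm}

\begin{proof}
Suppose that $\supp F\subset D^m$. For fixed $y$ with all $y_j\ne0$,
integration by parts gives
$$
\int(\db1\cdots\db mF)\,R_1\cdots R_m\,dx
=\int(\db1\cdots\db mQF)\,G_1\cdots G_m\,dx,
$$
where $R_j$ and $G_j$ are evaluated at $z_j$. The integrand on the right is
bounded and compactly supported in $\C^m$. We may thus integrate in $y$, use
Fubini's theorem, and apply \eqref{green} in each variable in turn. Each step
absorbs a factor $-1/\pi$ and replaces one $G_j$ by $S_j$, the other factors
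staying in their places. Since $QF=Qf$ on $\R^m$, the outcome is that
\eqref{cauchy} equals the right hand side of \eqref{real}.

Any two extensions are supported in a common $D^m$, so they give the same
value. If $\supp f\subset D^m$, then some extension is supported there, so
\eqref{real} and \eqref{est} hold. Absolute convergence for special $F$
follows from \eqref{temp} and \eqref{flat}.
\end{proof}

We denote the support of this distribution by $\supp(P)$.

\begin{ex}
If $m=1$ and $P$ is a real number $\lambda$, we can take $N=1$, and
$S(x)=\max(\lambda-x,0)$ up to an affine function. Then \eqref{real} is
Taylor's formula $f(\lambda)=\int_{-\infty}^\lambda f''(x)(\lambda-x)\,dx$.
\end{ex}

\begin{remark}
No operator was moved past another in the proof. It therefore applies as it
stands when the resolvents are put in another order, when bounded operators
are inserted between them, and when $f$ is $\B$-valued and written to the
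right. This covers the Feynman notation of \cite[Section~3]{AS}. That the
operators can be substituted one at a time, as in \cite[Section~5]{AS}, is
Fubini's theorem in \eqref{real}.
\end{remark}

\section{Algebraic properties}\label{rules}

Recall that the products $f_1\otimes\cdots\otimes f_m$ of test functions span
a dense subspace of $\coi(U_1\times\cdots\times U_m)$ for any open sets
$U_j$: approximate by polynomials in $C^\infty$, and multiply by a fixed
product of cutoff functions.

\begin{prop}\label{tensor}
Let $P'=(P_1,\dots,P_k)$ and $P''=(P_{k+1},\dots,P_m)$. Then
$$
(f\otimes g)(P)=f(P')g(P''),\qquad f\in\coi(\R^k),\ g\in\coi(\R^{m-k}),
$$
and $\supp(P)\subset\supp(P')\times\supp(P'')$.
\end{prop}

\begin{proof}
For $f\otimes g$ the integral \eqref{real} factors. By density, the
distribution then vanishes on $(\R^k\setminus\supp(P'))\times\R^{m-k}$ and on
$\R^k\times(\R^{m-k}\setminus\supp(P''))$.
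\end{proof}

\begin{lma}\label{one}
For a single temperate operator $P$, $f,g\in\coi(\R)$ and $w\notin\R$,
\begin{align}
R(w)g(P)&=(\omega_wg)(P),\label{module}\\
f(P)g(P)&=(fg)(P).\label{mult}
\end{align}
\end{lma}

\begin{proof}
Let $H$ be a special extension of $\omega_wg$. Then $(w-z)H$ is one of $g$.
Since $(w-z)R(w)R(z)=R(z)-R(w)$ and $\int\partial_{\bar z}H\,L(dz)=0$, we get
$$
R(w)g(P)=-\frac1\pi\int\partial_{\bar z}H(z)\big(R(z)-R(w)\big)L(dz)
=(\omega_wg)(P).
$$
Now apply the map $h\mapsto(hg)(P)$ to \eqref{scalar}. The left hand side
becomes $(fg)(P)$, and by \eqref{module} the right hand side becomes
$f(P)g(P)$.
\end{proof}

\begin{prop}\label{diag}
Suppose that $P_k=P_{k+1}$, and let $g\in\coi(\R^{m-1})$ be the restriction
of $f\in\coi(\R^m)$ to $x_{k+1}=x_k$. Then
$$
f(P)=g(P_1,\dots,P_k,P_{k+2},\dots,P_m).
$$
\end{prop}

\begin{proof}
Both sides are continuous in $f$, and they agree on products
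$f_1\otimes\cdots\otimes f_m$ by Proposition~\ref{tensor} and \eqref{mult}.
\end{proof}

\section{The commuting case}\label{comm}

Assume in this section that the resolvents $R_j(z)$, $z\notin\R$, all
commute. They generate a closed commutative unital subalgebra $\fA$ of
$\L(\B)$, which contains every $f(P)$. For $f,g\in\coi(\R^m)$ we have
\begin{equation}\label{multm}
R_j(w)g(P)=\big(\omega_w(x_j)g\big)(P),\qquad f(P)g(P)=(fg)(P).
\end{equation}
Indeed, for tensor products this follows from Proposition~\ref{tensor} and
Lemma~\ref{one}, and in general by density. Setting $1(P)=1$, we get a
homomorphism from $\A=\coi(\R^m)\oplus\C$ to $\fA$.

The \emph{Koszul complex} of a commuting tuple $B=(B_1,\dots,B_m)$ of bounded
operators is $\B\otimes\Lambda\C^m$ with the differential
$d=\sum B_j\,e_j\wedge$. The \emph{Taylor spectrum} of $B$ is the set of
$w\in\C^m$ for which the complex of $B-w$ is not exact. In \cite{AS}, the
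joint spectrum $\sigma(P)$ is defined through the Cayley transform
$\kappa(x)=(x+i)/(x-i)$: it is the set of $\lambda\in\R^m$ such that
$(\kappa(\lambda_j))_j$ is in the Taylor spectrum of $(\kappa(P_j))_j$. Since
$\kappa=1-2i\omega_i$, this means that the Koszul complex of the operators
$$
B_j=R_j(i)-\omega_i(\lambda_j)
$$
is not exact. In terms of $B_j$ the resolvent identity takes the form
\begin{equation}\label{res}
(z-\lambda_j)R_j(z)-1=(i-\lambda_j)\big(1+(i-z)R_j(z)\big)B_j,
\qquad z\notin\R.
\end{equation}

\begin{thm}\label{support}
We have $\supp(P)=\sigma(P)$. More precisely, the following are equivalent
for $\lambda\in\R^m$:
\begin{itemize}
\item[(a)] $\lambda\notin\supp(P)$;
\item[(b)] $\sum C_jB_j=1$ for some $C_j\in\fA$;
\item[(c)] $\lambda\notin\sigma(P)$;
\item[(d)] there is $c>0$ such that $\|u\|\le c\max_j\|B_ju\|$ for all
$u\in\B$.
\end{itemize}
\end{thm}

\begin{proof}
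(a)$\Rightarrow$(b). If (b) fails, the $B_j$ lie in a maximal ideal of $\fA$,
so they are annihilated by a character $\gamma$. By \eqref{res},
$\gamma(R_j(z))=\omega_z(\lambda_j)$. Applying $\gamma$ to \eqref{cauchy} and
comparing with \eqref{scalar}, we find
\begin{equation}\label{char}
\gamma(f(P))=f(\lambda).
\end{equation}
Thus $f(P)\ne0$ whenever $f(\lambda)\ne0$, and (a) fails.

(b)$\Rightarrow$(c). Let $h=\sum C_j\iota_j$, where $\iota_j$ is contraction
with the $j$th dual basis vector. Then $dh+hd=\sum C_jB_j=1$, so the complex
is exact.

(c)$\Rightarrow$(d). The first map $u\mapsto(B_ju)_j$ of the complex is
injective, and its range is closed, being the kernel of the next map. Hence
it is bounded below.

(d)$\Rightarrow$(a). Put $b_j(x)=\omega_i(x_j)-\omega_i(\lambda_j)$. By
\eqref{multm}, $B_jf(P)=(b_jf)(P)$, so (d) gives
$\|f(P)\|\le c\max_j\|(b_jf)(P)\|$ for every test function $f$. Iterating,
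and using \eqref{est} with $\supp f\subset D^m$, we get
$$
\|f(P)\|\le C_D\,c^n\max_{|\alpha|=n}\sup|Q(b^\alpha f)|,\qquad n=1,2,\dots
$$
Let $f$ be supported in the neighborhood of $\lambda$ where all
$|b_j|<1/(2c)$, and let $M$ be the order of $Q$. As $b^\alpha f$ is a product
of $n+1$ factors, Leibniz' rule splits $Q(b^\alpha f)$ into $(n+1)^M$ terms,
in each of which at least $n-M$ of the factors $b_j$ are undifferentiated.
Hence $\|f(P)\|=O(n^M2^{-n})$ as $n\to\infty$, and $f(P)=0$.
\end{proof}

The same arguments give the spectral mapping property. Put
$\widehat\sigma(P)=\sigma(P)$ if all $P_j$ belong to $\L(\B)$, and
$\widehat\sigma(P)=\sigma(P)\cup\{\infty\}$ otherwise.

\begin{prop}\label{mapping}
For $\phi=(\phi_1,\dots,\phi_n)\in\A^n$, the Taylor spectrum of $\phi(P)$ is
$\phi(\widehat\sigma(P))$.
\end{prop}

\begin{proof}
Let $w$ be in the Taylor spectrum. By the argument for (b)$\Rightarrow$(c),
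the $\phi_l(P)-w_l$ generate a proper ideal of $\fA$, so $w=\gamma(\phi(P))$
for a character $\gamma$. If no $\gamma(R_j(i))$ is zero, write these numbers
as $\omega_i(\lambda_j)$ with $\lambda_j\in\C$. Then \eqref{res}, which also
holds for complex $\lambda_j$, gives $(z-\lambda_j)\gamma(R_j(z))=1$ for all
$z\notin\R$. So $\lambda$ is real, $\lambda\in\sigma(P)$ since (b) fails, and
$w=\phi(\lambda)$ by \eqref{char}. If instead some $\gamma(R_j(i))=0$, then
$\gamma(R_j(z))=0$ for all $z$ by the resolvent identity, so
$w=\phi(\infty)$. In this case $P_j\notin\L(\B)$, since otherwise
$zR_j(z)\to1$ in norm as $z\to i\infty$.

Conversely, by the argument for (c)$\Rightarrow$(d), it suffices to find for
each $\lambda\in\widehat\sigma(P)$ unit vectors $u_k$ with
$(f(P)-f(\lambda))u_k\to0$ for all $f\in\coi(\R^m)$. If
$\lambda\in\sigma(P)$, then (d) fails, and we choose $u_k$ with $B_ju_k\to0$
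for all $j$. By \eqref{res}, $(R_j(z)-\omega_z(\lambda_j))u_k\to0$, and the
claim follows by dominated convergence in \eqref{cauchy}. If
$\lambda=\infty$, some $R_j(i)$ is not invertible. Its spectrum lies on the
circle $\omega_i(\R)\cup\{0\}$, so $0$ is a boundary point of the spectrum,
and we can choose $u_k$ with $R_j(i)u_k\to0$. Then
$f(P)u_k=((i-x_j)f)(P)R_j(i)u_k\to0$.
\end{proof}

\begin{remark}
The point $\infty$ is not mentioned in \cite[Proposition~7.4]{AS}. It makes a
difference only when $\sigma(P)$ is bounded although some $P_j$ is not, and
then it must be included. For instance, the inverse of the Volterra operator
has $\sigma(P)=\emptyset$, while $\phi(P)=\phi(\infty)$.
\end{remark}

\section{Composition and nonreal spectra}\label{nonreal}

Let $\F$ be either $C^\infty(\widehat\C)$, where $\widehat\C$ is the Riemann
sphere, or the algebra of those functions in $\A$ that are constant outside a
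fixed ball.

\begin{prop}\label{comp}
Let $T\colon\F\to\L(\B)$ be a continuous unital homomorphism, and let
$\phi_1,\dots,\phi_n\in\F$ be real. Then the operators $T\phi_j$ are
temperate, and
$$
g(T\phi_1,\dots,T\phi_n)=T(g\circ\phi),\qquad g\in\coi(\R^n).
$$
\end{prop}

\begin{proof}
We have $\|Th\|\le C\|h\|_{C^k}$ for some $k$. For $z\notin\R$ the inverse of
$z-T\phi_j$ is $T(\omega_z\circ\phi_j)$, which is therefore
$O(|\Im z|^{-k-1})$ for bounded $z$. Now apply $h\mapsto T(h\circ\phi)$ to
the formula \eqref{scalar} for $g$.
\end{proof}

For a commuting tuple $P$ and $Th=h(P)$, this is the rule
$g(\phi(P))=(g\circ\phi)(P)$ of \cite[Proposition~7.5]{AS}. A complex $\phi$
is split into real and imaginary parts, and a function $g$ given only near
the spectrum of $\phi(P)$ is first multiplied by a cutoff function.

Finally, let $A_1,\dots,A_m$ be closed operators, commuting or not, whose
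spectra $K_j$ in $\widehat\C$ are proper subsets. As in
\cite[Section~8]{AS}, assume that the holomorphic calculus of each $A_j$
extends to a continuous homomorphism $T_j$ on the germs of smooth functions
at $K_j$.

\begin{prop}
There is a unique continuous linear map $f\mapsto f(A)$ on the germs of
smooth functions at $K_1\times\cdots\times K_m$ such that
$$
(f_1\otimes\cdots\otimes f_m)(A)=T_1(f_1)\cdots T_m(f_m).
$$
It is given by an absolutely convergent integral \eqref{cauchy} over
$\C^{2m}$.
\end{prop}

\begin{proof}
Choose M\"obius maps $\psi_j$ with poles outside $K_j$, and put
$X_j=T_j(\Re\psi_j)$, $Y_j=T_j(\Im\psi_j)$. Representing the germs by
functions in $C^\infty(\widehat\C)$, we see from Proposition~\ref{comp} that
$X_j,Y_j$ are temperate and that $g(X_j,Y_j)=T_j(g\circ\psi_j)$ for test
functions $g$ on $\R^2=\C$. In particular
$\supp(X_j,Y_j)\subset\psi_j(K_j)$. By Proposition~\ref{tensor}, the calculus
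of $(X_1,Y_1,\dots,X_m,Y_m)$ is supported in the compact set
$\prod\psi_j(K_j)$, and
$$
f(A)=\big(f\circ(\psi_1^{-1}\times\cdots\times\psi_m^{-1})\big)
(X_1,Y_1,\dots,X_m,Y_m)
$$
is well defined and has the required values on tensor products. Uniqueness
follows by density.
\end{proof}

By uniqueness, this is the calculus $T_1\otimes\cdots\otimes T_m$ of
\cite[Section~8]{AS}.

\begin{thebibliography}{99}

\bibitem{Al} {\sc E.~Albrecht}: {\it Funktionalkalk\"ule in mehreren
Ver\"anderlichen f\"ur stetige lineare Operatoren auf Banachr\"aumen},
Manuscripta Math. 14 (1974), 1--40.

\bibitem{ASS} {\sc M.~Andersson, H.~Samuelsson, S.~Sandberg}: {\it Operators
with smooth functional calculi}, arXiv:math/0503256.

\bibitem{AS} {\sc M.~Andersson, J.~Sj\"ostrand}: {\it Functional calculus for
non-commuting operators with real spectra via an iterated Cauchy formula},
arXiv:math/0303024.

\bibitem{BGKT} {\sc C.~Batty, A.~Gomilko, D.~Kobos, Yu.~Tomilov}: {\it
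Analytic Besov functional calculus for several commuting operators},
arXiv:2311.18757.

\bibitem{Da} {\sc E.~B.~Davies}: {\it The functional calculus}, J. London
Math. Soc. (2) 52 (1995), 166--176.

\bibitem{D} {\sc E.~M.~Dynkin}: {\it An operator calculus based on the
Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI 30 (1972), 33--39.

\bibitem{GGH} {\sc V.~Georgescu, C.~G\'erard, D.~H\"afner}: {\it Boundary
values of resolvents of self-adjoint operators in Krein spaces},
arXiv:1211.0791.

\bibitem{HS} {\sc B.~Helffer, J.~Sj\"ostrand}: {\it \'Equation de
Schr\"odinger avec champ magn\'etique et \'equation de Harper}, Lecture Notes
in Physics 345, Springer, 1989, 118--197.

\bibitem{H} {\sc L.~H\"ormander}: {\it The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem{NSS} {\sc V.~E.~Nazaikinskii, V.~E.~Shatalov, B.~Yu.~Sternin}: {\it
Methods of noncommutative analysis}, de Gruyter, 1996.

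\bibitem{T1} {\sc J.~L.~Taylor}: {\it A joint spectrum for several commuting
operators}, J. Funct. Anal. 6 (1970), 172--191.

\bibitem{T2} {\sc J.~L.~Taylor}: {\it The analytic-functional calculus for
several commuting operators}, Acta Math. 125 (1970), 1--38.

\bibitem{Ti} {\sc H.~G.~Tillmann}: {\it Eine Erweiterung des
Funktionalkalk\"uls f\"ur lineare Operatoren}, Math. Ann. 151 (1963),
424--430.

\end{thebibliography}

\end{document}
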